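\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\h}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\nero}{\smallskip$\bullet\quad$}

\begin{document}
\title{Entropy gaps for hypersurfaces of constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how small the entropy of a hypersurface of constant mean curvature can be. If a noncompact, properly immersed hypersurface of $\h^{n+1}$ has finite index and constant mean curvature $H>1$, then its extrinsic volume entropy is at least $2\sqrt{nH^2+2}-4$. If it is embedded, the same bound holds for the Hausdorff dimension of its asymptotic boundary. A refinement of the bound is attained by tubes around totally geodesic subspaces. This gives sharp answers to the hyperbolic version of do Carmo's question, with no hypothesis on the curvature. We also find the growth threshold below which Meeks' theorem on embedded ends holds in every dimension.
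\end{abstract}

\section{Introduction}

Stability forces a noncompact hypersurface with large mean curvature to grow. Indeed, it bounds the spectrum of the Laplacian from below, while Brooks' theorem \cite{Br} bounds the bottom of the essential spectrum from above by means of the volume entropy. Ilias, Nelli and Soret \cite{INS} used this to study a question of do Carmo \cite{dC}: must a complete, noncompact, stable hypersurface of $\R^{n+1}$ with constant mean curvature be minimal? They proved that it must if its entropy vanishes, or if it is properly embedded with bounded curvature. Niu \cite{Ni} has since removed the curvature bound, and Nelli and Pontuale \cite{NP} have treated all immersions with $n\le 11$.

In $\h^{n+1}$ the corresponding question is whether finite index and $H>1$ imply compactness. The answer is positive for stable surfaces \cite{dS}, for $n=3$ under finiteness assumptions on the topology \cite{Ho}, and in low dimensions when $H$ exceeds certain constants \cite{De,Mi,Wa}. In general it is negative. For every $n\ge3$, Gaia, Mazzeo and Miranda \cite{GMM} have constructed properly embedded stable hypersurfaces with $H>1$. They are invariant under Schottky groups whose limit sets have dimension close to $(n-2)/2$.

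The problem is therefore to decide how large a counterexample has to be. The results of \cite{INS} give
\begin{equation}\label{old}
\mu\ \ge\ 2\sqrt{n(H^2-1)}
\end{equation}
for the extrinsic volume entropy $\mu$. This bound tends to zero as $H\to1$, which is where the examples of \cite{GMM} are found. Our main purpose is to show that there is in fact a gap, and to measure it. We prove (Theorem \ref{entropy}) that
\begin{equation}\label{new}
\mu\ \ge\ 2\sqrt{nH^2+2}-4\ >\ 2\sqrt{n+2}-4 .
\end{equation}
When $\mu<2\sqrt{2n+12}-8$ we prove the more precise inequality
\begin{equation}\label{sharp}
nH\ \le\ \sqrt{n-1-\mu}\ \ \frac{\mu^2+8\mu+8}{2(\mu+2)} .
\end{equation}
For properly embedded hypersurfaces, both inequalities hold with $\mu$ replaced by the Hausdorff dimension of any nonempty open piece of the asymptotic boundary (Theorem \ref{dimension}). Hence do Carmo's question has a positive answer whenever that boundary has dimension at most $2\sqrt{n+2}-4$ (Theorem \ref{answer}).

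These results are sharp in the following ways (Theorem \ref{optimal}). Equality is attained in \eqref{sharp} for every $n\ge16$. For fixed $H$ and large $n$, \eqref{new} is optimal up to an additive constant independent of $n$. For $n=4$ and all $n\ge6$, the least dimension of a smooth asymptotic boundary is exactly $\lfloor2\sqrt{n+2}\rfloor-3$. In $\h^4$ our bound is $0.472\ldots$, to be compared with the value $1/2$ approached in \cite{GMM}. We do not determine the largest $H$ for which noncompact examples exist, a problem raised in \cite{GMM}, and we do not address the Euclidean question for immersions.

The main tool is a Caccioppoli inequality whose weight decays exponentially and whose constant does not depend on the center of the weight. Its form was suggested by the link between the limit $H\to1$ and the Yamabe equation (see \cite{GMM}). In that limit our first test function is a power of the solution, as in Farina's work \cite{Fa}, and our estimate is a counterpart, from below, of the bound of Schoen and Yau \cite{SY} on the dimension of singular sets.

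There is a second gap, in which finite topology replaces finite index. Meeks \cite{Me} proved that properly embedded annular ends with $H>0$ in $\R^3$ are cylindrically bounded. The structure theory of \cite{KKS}, and its hyperbolic version \cite{KKMS}, rest on this property. It fails in higher dimensions, where it is usually assumed (see \cite{KMP}). We prove that it holds in $\R^{n+1}$ and $\h^{n+1}$ as soon as the end grows more slowly than a totally geodesic $2$-plane, and that this threshold is optimal (Theorem \ref{ends}).

The paper is organized as follows. Section \ref{s2} recalls stability and describes the model tubes. Section \ref{s3} contains the estimates that depend on embeddedness. The Caccioppoli inequality is proved in Section \ref{s4}. It is applied to the entropy in Section \ref{s5} and to the asymptotic boundary in Section \ref{s6}. Section \ref{s7} returns to do Carmo's question. A computation needed in Section \ref{s3} is given in the Appendix.

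\section{Stability and the model tubes}\label{s2}

Hypersurfaces are smooth, connected and of dimension $n\ge2$. They have no boundary unless one is mentioned. The mean curvature vector is $H\nu$, where $\nu$ is a unit normal and $H=\frac1n\operatorname{tr}A$ is constant. We always assume $H>1$ in $\h^{n+1}$ and $H>0$ in $\R^{n+1}$. We write $B_x(R)$ for ambient balls and $|\cdot|$ for volume. By the monotonicity formula, there is $a=a(n,H)>0$ such that
\begin{equation}\label{lower}
|M\cap B_x(1)|\ge a
\end{equation}
whenever $M$ is properly immersed, $x\in M$ and $B_x(1)\cap\partial M=\emptyset$.

The stability operator of a hypersurface of $\h^{n+1}$ is $L=\Delta+|A|^2-n$, and its quadratic form is
$$Q(f,f)=\int_M|\nabla f|^2-(|A|^2-n)f^2 .$$
An open subset of $M$ is {\em stable} if $Q(f,f)\ge0$ for all Lipschitz $f$ compactly supported in it. If $M$ has finite index, then $M\setminus K$ is stable for some compact $K$. This applies in particular to hypersurfaces that are stable for volume preserving variations.

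We regard $\h^{n+1}$ as the upper sheet of $\{\langle x,x\rangle=-1\}$ in Minkowski space. Then $d\nu=-A$ and, as $H$ is constant,
\begin{equation}\label{laplace}
\Delta x=nx+nH\nu,\qquad \Delta\nu=-|A|^2\nu-nHx .
\end{equation}
The {\em asymptotic boundary} $\partial_\infty M$ is the set of accumulation points of $M$ on the sphere at infinity. We set
$$\delta_0=2\sqrt{n+2}-4,\qquad \delta_1=2\sqrt{2n+12}-8,$$
$$H_n(\mu)=\frac{\sqrt{n-1-\mu}}{n}\cdot\frac{\mu^2+8\mu+8}{2(\mu+2)}.$$
To a real number $\mu\in(0,n-1)$ we associate
\begin{equation}\label{param}
k=\mu+1,\qquad m=n-k,\qquad \ell=\frac{(k+1)^2}{4}=\frac{\mu^2}4+k,\qquad t=\sqrt{m/\ell}.
\end{equation}
With this notation,
\begin{equation}\label{equiv}
\mu>\delta_0\iff m<\ell,\qquad \mu<\delta_1\iff 2m>\ell+k,\qquad nH_n(\mu)=(\ell+k)t .
\end{equation}

\begin{lemma}\label{tubes}
Let $\mu\in(0,n-1)$ be an integer. Let $T$ be the set of points at distance $r>0$ from a totally geodesic $\h^{k}\subset\h^{n+1}$, and put $\tau=\tanh r$. Then $\partial_\infty T=\mathbb S^{\mu}$, the volume $|T\cap B_o(R)|$ is comparable to $e^{\mu R}$ for large $R$, and
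$$nH=\frac m\tau+k\tau=n+(1-\tau)\Big(\frac m\tau-k\Big).$$
Moreover $T$ is stable if and only if $\tau\ge t$. If $\tau=t$, then $H=H_n(\mu)$.
\end{lemma}

\begin{proof}
$T$ is the product of an $m$-sphere and a hyperbolic $k$-space of curvature $-(1-\tau^2)$. Its principal curvatures along the two factors are $1/\tau$ and $\tau$. Thus $|A|^2-n=(1-\tau^2)(m/\tau^2-k)$, while the bottom of the spectrum of $-\Delta$ is $(1-\tau^2)\mu^2/4$. So stability means $m/\tau^2\le\ell$. The other assertions are immediate.
\end{proof}

\section{Half-tubes and convex hulls of embedded hypersurfaces}\label{s3}

The half-tube theorem of \cite{INS} bounds the volume of $M$ in unit balls when the curvature is bounded. Niu \cite{Ni} showed, in $\R^{n+1}$, that under stability one can use instead the half-tube whose variable width is the inscribed radius. We carry his argument over to hyperbolic space.

\begin{proposition}\label{area}
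Let $M\subset\h^{n+1}$ be properly embedded, with finite index and constant mean curvature $H>1$. Then $\sup_{x\in\h^{n+1}}|M\cap B_x(1)|<\infty$.
\end{proposition}

\begin{proof}
$M$ separates $\h^{n+1}$. Let $\rho(x)$ be the radius of the largest ball tangent to $M$ at $x$ and contained in the side into which $\nu$ points. The function $\kappa=\coth\rho$ is at least as large as every principal curvature, so $\kappa\ge H$. By Lemma \ref{twopoint} in the Appendix, $\kappa$ is locally Lipschitz and, in the sense of distributions,
$$L\kappa\ge n(H\kappa^2-2\kappa+H)\ge n(H-1)\kappa^2 .$$
For $\eta$ compactly supported in $M\setminus K$, it follows that
$$0\le Q(\kappa\eta,\kappa\eta)\le\int_M\kappa^2|\nabla\eta|^2-n(H-1)\int_M\kappa^3\eta^2 .$$
Suppose that $B_x(3)$ misses $K$. Take $\eta=\chi^4$, where $\chi=1$ on $B_x(1)$, $\chi=0$ outside $B_x(2)$ and $|\nabla\chi|\le1$. By H\"older's inequality,
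$$\int_M\kappa^3\chi^8\le C\int_M\kappa^2\chi^6\le C\Big(\int_M\kappa^3\chi^8\Big)^{3/4}\Big(\int_{M\cap B_x(2)}\kappa^{-1}\Big)^{1/4}.$$
The map $(y,u)\mapsto\exp_y(u\nu)$ is injective on $\{0<u<1/\kappa(y)\}$, because $1/\kappa<\rho$. Its Jacobian there is at least $(\cosh u-\kappa\sinh u)^n\ge(1-\kappa u)^n$. Integration in $u$ gives $\int_{M\cap B_x(2)}\kappa^{-1}\le(n+1)|B_x(3)|$. Hence $|M\cap B_x(1)|\le C(n,H)$. The remaining unit balls lie in a fixed compact set, where properness suffices.
\end{proof}

We also need the classical height estimate (see \cite{Me,KKS,KKMS}). We recall its proof, which does not depend on the dimension. Let $r_H$ be the radius of the sphere of mean curvature $H$.

\begin{lemma}\label{hull}
Let $\Sigma$ be a compact embedded hypersurface of $\h^{n+1}$ or $\R^{n+1}$ with constant mean curvature $H$ and nonempty boundary. If $\partial\Sigma$ lies in a closed convex set $\mathcal C$, then $\Sigma$ lies within distance $2r_H$ of $\mathcal C$.
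\end{lemma}

\begin{proof}
Suppose not. Cut $\Sigma$ by a transversal hyperplane close to a supporting hyperplane of $\mathcal C$, and keep one component. We may then assume that $\partial\Sigma$ lies in a hyperplane $\Pi_0$, that $\Sigma$ lies on one side of $\Pi_0$, and that a farthest point $x_0\in\Sigma$ has distance $D>2r_H$ from $\Pi_0$. Looking at $x_0$, one sees that $\nu$ points into the compact region bounded by $\Sigma$ and $\Pi_0$.

Fix $D_1\in(D/2,D-r_H)$. Let $\Pi$ be the hyperplane orthogonal to the shortest segment from $\Pi_0$ to $x_0$, at distance $D_1$ from $\Pi_0$. The part $\Sigma^+$ of $\Sigma$ beyond $\Pi$ lies within distance $D-D_1<D_1$ of $\Pi$. Take any geodesic orthogonal to $\Pi$, and apply Alexandrov reflection with the hyperplanes orthogonal to it, from infinity down to $\Pi$. Reflecting a cap in one of these hyperplanes does not increase the distance of its points from $\Pi$. So the reflected caps never reach $\Pi_0$. Since $\Sigma$ is not closed, no first contact occurs before $\Pi$ is reached. Choosing the geodesic through a given point of $\Sigma^+$, we conclude that the distance $d$ to $\Pi$ is nonincreasing in the direction $\nu$ on $\Sigma^+$.

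In $\h^{n+1}$ write $\sinh d=\langle x,e\rangle=:u$ on $\Sigma^+$, and put $v=\langle\nu,e\rangle\le0$. By \eqref{laplace},
$$\Delta(Hu+v)=-(|A|^2-nH^2)v\ge0 .$$
Hence $Hu+v\le0$ on $\Sigma^+$, so $H\sinh d\le\cosh d$, that is, $d\le r_H$. This fails at $x_0$. In $\R^{n+1}$ the same identity holds with $u=d$, and gives $Hd\le1$.
\end{proof}

\section{A weighted Caccioppoli inequality for hypersurfaces with finite index}\label{s4}

\begin{definition}
Given $n$ and $H>1$, we call $\mu$ {\em admissible} if either

(a) $\delta_0<\mu<2\sqrt{nH^2+2}-4$, or

(b) $\delta_0<\mu<\delta_1$ and $H>H_n(\mu)$.
\end{definition}

\begin{theorem}[{\bf Weighted Caccioppoli inequality}]\label{caccio}
Let $M$ be immersed in $\h^{n+1}$ with constant mean curvature $H>1$, and assume that $M\setminus K$ is stable. Let $\mu$ be admissible. There is $C=C(n,H,\mu)$ such that, for every $o\in\h^{n+1}$ and every Lipschitz $\eta$ compactly supported in $M\setminus K$,
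\begin{equation}\label{cac}
\int_M\eta^2p^{-\mu}\le C\int_M|\nabla\eta|^2p^{-\mu},\qquad\text{where } p=\cosh d(o,\cdot).
\end{equation}
\end{theorem}

\begin{proof}
We shall find a locally Lipschitz function $\psi$ and tangent vector field $V$ such that
\begin{equation}\label{cert}
I:=p^\mu\Big(|\nabla\psi|^2-(|A|^2-n)\psi^2+\Div V\Big)\le-\varepsilon\quad\text{a.e.},
\end{equation}
\begin{equation}\label{cert2}
\psi^2+|\psi\nabla\psi+V|\le Cp^{-\mu},
\end{equation}
where $\varepsilon>0$ and $C$ depend only on $n,H,\mu$. This is enough. Indeed, adding $\int_M\Div(\eta^2V)=0$ to the stability inequality gives
$$0\le Q(\eta\psi,\eta\psi)=\int_M\eta^2p^{-\mu}I+2\eta\langle\psi\nabla\psi+V,\nabla\eta\rangle+\psi^2|\nabla\eta|^2 ,$$
and \eqref{cac} follows by Young's inequality.

We have $p=-\langle x,o\rangle$. Put
$$q=\langle\nu,o\rangle,\qquad s=q/p,\qquad Z=\nabla\log p .$$
The identity $\langle o,o\rangle=-1$ reads $|Z|^2=1-s^2-p^{-2}$. By \eqref{laplace}, $\Delta p=np-nHq$ and $\Delta q=nHp-|A|^2q$. Therefore
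\begin{align}
p^\mu\Div(p^{-\mu}Z)&=n-nHs-(\mu+1)|Z|^2,\label{d1}\\
p^\mu\Div(p^{-\mu}\nabla s)&=nH(1+s^2)-(|A|^2+n)s-(\mu+2)\langle\nabla s,Z\rangle.\label{d2}
\end{align}

{\it Case (a).} Take $\psi=p^{-\mu/2}$ and $V=-2p^{-\mu}Z$. Then \eqref{cert2} is clear. Let $\beta=\mu^2/4+2\mu+2$. Condition (a) says exactly that $n<\beta<nH^2$. By \eqref{d1} and $|A|^2\ge nH^2$,
\begin{align*}
I&=\beta|Z|^2-|A|^2-n+2nHs\\
&\le\beta(1-s^2)-nH^2-n+2nHs\ \le\ \frac{(\beta-n)(\beta-nH^2)}{\beta}\ <\ 0 .
\end{align*}

{\it Case (b).} Here we avoid the inequality $|A|^2\ge nH^2$, which is strict on the tubes. Use the notation \eqref{param}. By \eqref{equiv},
$$\gamma:=\frac{2m-\ell-k}{\ell-k}\in(0,1).$$
With $s_+=\max(s,0)$, take
$$\psi=p^{-\mu/2}s_+,\qquad V=-p^{-\mu}\big((\gamma+s_+^2)Z+s_+\nabla s\big).$$
Then $\psi\nabla\psi+V=-p^{-\mu}\big(\gamma+(1+\frac\mu2)s_+^2\big)Z$, which gives \eqref{cert2}.

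Almost everywhere on $\{s\le0\}$ we have $I=-\gamma(n-nHs-k|Z|^2)\le-\gamma m$. On $\{s>0\}$, equations \eqref{d1} and \eqref{d2} give
\begin{align*}
I={}&\big|\nabla s-\tfrac\mu2sZ\big|^2-(|A|^2-n)s^2-(\gamma+s^2)(n-nHs-k|Z|^2)-2s\langle\nabla s,Z\rangle\\
&-|\nabla s|^2-s\big(nH(1+s^2)-(|A|^2+n)s-(\mu+2)\langle\nabla s,Z\rangle\big).
\end{align*}
All the terms containing $|A|^2$ or $\nabla s$ cancel, and we are left with
\begin{align*}
I&=(\ell s^2+\gamma k)|Z|^2+ns^2-(1-\gamma)nHs-\gamma n\\
&\le-\ell s^4+(\ell+n-\gamma k)s^2-(1-\gamma)nHs-\gamma m .
\end{align*}
The choice of $\gamma$ yields $\ell+n-\gamma k=3m-\gamma\ell$ and $(1-\gamma)(\ell+k)=2(m-\gamma\ell)$. Since $m=\ell t^2$ and $nH_n(\mu)=(\ell+k)t$, the last inequality becomes
$$I\le-\ell(s-t)^2(s^2+2ts+\gamma)-n(1-\gamma)\big(H-H_n(\mu)\big)s .$$
The right hand side is continuous and negative on $0\le s\le1$. This proves \eqref{cert}.
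\end{proof}

\begin{remark}\label{elem}
\nero Suppose that a number $\delta$ is at least as large as every admissible $\mu$. Then
\begin{equation}\label{both}
\delta\ge2\sqrt{nH^2+2}-4,\qquad\text{and}\qquad H\le H_n(\delta)\ \text{ if }\ \delta<\delta_1 .
\end{equation}
The first inequality follows from (a), and it gives $\delta>\delta_0$. If the second failed, numbers slightly larger than $\delta$ would satisfy (b).

\nero Case (a) does not use \eqref{d2}. It therefore holds for variable mean curvature bounded below by $H$.
\end{remark}

\section{Entropies}\label{s5}

Following \cite{INS}, the {\em extrinsic volume entropy} of a properly immersed hypersurface of $\h^{n+1}$ is
$$\mu^{\h}_M=\limsup_{R\to\infty}\frac{\log|M\cap B_o(R)|}{R}.$$
It does not depend on $o$.

\begin{theorem}\label{entropy}
Let $M$ be noncompact and properly immersed in $\h^{n+1}$, with finite index and constant mean curvature $H>1$. Then $\delta=\mu_M^{\h}$ satisfies \eqref{both}. The same is true if $\limsup$ is replaced by $\liminf$.
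\end{theorem}

\begin{proof}
Let $\mu$ be admissible. Fix a smooth $\zeta:M\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact set. Take $o\in M$ so far away that $\zeta=1$ on $M\cap B_o(1)$. For $R\ge2$, apply \eqref{cac} to the product of $\zeta$ and the radial cutoff that decreases linearly from $1$ on $B_o(R-1)$ to $0$ outside $B_o(R)$. By \eqref{lower},
$$a\le C\int_M|\nabla\zeta|^2p^{-\mu}+Ce^{-\mu R}\,|M\cap B_o(R)|,$$
with $C$ independent of $o$ and $R$. The first term on the right tends to zero as $o$ leaves every compact set. Fix $o$ so that it is at most $a/2$. Then $|M\cap B_o(R)|\ge\frac a{2C}e^{\mu R}$ for all $R\ge2$, and Remark \ref{elem} applies.
\end{proof}

We turn to the second gap, where nothing is assumed about the index. Put $v(R)=R^2$ in $\R^{n+1}$ and $v(R)=e^R$ in $\h^{n+1}$.

\begin{theorem}\label{ends}
Let $E$ be a hypersurface of constant mean curvature, properly embedded in $\R^{n+1}$ with $H>0$ or in $\h^{n+1}$ with $H>1$. Assume that $E$ is diffeomorphic to $N\times[0,\infty)$, with $N$ closed and connected, and that
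\begin{equation}\label{slow}
\liminf_{R\to\infty}\frac{|E\cap B_o(R)|}{v(R)}=0 .
\end{equation}
Then $E$ lies within bounded distance of a geodesic ray, and $|E\cap B_o(R)|=O(R)$.
\end{theorem}

\begin{proof}
By \eqref{slow}, and averaging over the radius in the Euclidean case, there are $R_i\to\infty$ with the following properties. The spheres $S_i=\partial B_o(R_i)$ are transversal to $E$, and the volume of $E$ within distance $1$ of $S_i$ is $o(R_i)$, respectively $o(e^{R_i})$. By \eqref{lower}, $E\cap S_i$ is covered by $o(R_i)$, respectively $o(e^{R_i})$, balls of radius $2$ centered on $S_i$. Seen from $o$, each ball subtends an angle $O(1/R_i)$, respectively $O(e^{-R_i})$. Hence the angular diameters of the components of $E\cap S_i$ tend to zero uniformly.

The cycle $E\cap S_i$ is homologous to $\partial E$, which generates $H_{n-1}(E;\mathbb Z_2)=\mathbb Z_2$. So one of its components $\Gamma_i$ is homologous to $\partial E$, and $\partial E\cup\Gamma_i$ bounds a compact domain $E_i\subset E$. Every point of $E$ lies in $E_i$ for large $i$. Along a subsequence, the $\Gamma_i$ lie in convex round cones with vertex $o$ that converge to a ray. Choose $b$ with $\partial E\subset B_o(b)$. The $b$-neighborhoods of the cones are convex. By Lemma \ref{hull}, $E_i$ lies within $b+2r_H$ of the $i$-th cone. Thus $E$ lies within $b+2r_H$ of the ray.

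Extend the ray to a complete geodesic. Let $\sigma$ be the distance to it, $u$ the arclength parameter of the nearest point on it, and $\partial_u$ the Killing field of the translations along it. For large $u_0$, the set $E\cap\{u>u_0\}$ has a component $E'$ with $E\setminus E'$ bounded. It separates $\{u>u_0\}$, and $\sigma$ is bounded on one of the two sides, say $W$. If a vector field $Y$ vanishes for $u\le u_0$ and for large $u$, the divergence theorem gives
$$\int_{E'}\Div_EY=\pm nH\int_W\Div Y .$$
First take $Y=\phi(u)\partial_u$, where $\phi$ rises linearly from $0$ to $1$ on $[u_0,u_0+1]$ and falls linearly to $0$ on $[j-1,j+2]$. Here $\Div Y=\phi'$ and $\Div_EY=\phi'|\partial_u|^2|\nabla u|^2$. So the integral of $|\nabla u|^2$ over $E'\cap\{j-1\le u\le j+2\}$ is bounded independently of $j$.

Next take $Y=\chi(u)^2\operatorname{grad}(\sigma^2/2)$, where $\chi$ is a cutoff supported in $[j-1,j+2]$ and equal to $1$ on $[j,j+1]$. The trace of the Hessian of $\sigma^2/2$ on any tangent hyperplane is at least $n-1$. Hence
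$$(n-1)\int_{E'}\chi^2\le C\int_{E'}\chi|\nabla u|+C .$$
By the Cauchy--Schwarz inequality, $|E'\cap\{j\le u\le j+1\}|$ is bounded independently of $j$.
\end{proof}

\begin{corollary}
Let $M$ be noncompact, of finite topology and properly embedded, with constant mean curvature $H>0$ in $\R^{n+1}$ or $H>1$ in $\h^{n+1}$. Then either $|M\cap B_o(R)|\ge c\,v(R)$ for some $c>0$ and all large $R$, or $M$ has linear volume growth and at least two ends, all cylindrically bounded. In particular, $\mu_M^{\h}$ never lies in $(0,1)$.
\end{corollary}

\begin{proof}
If the first alternative fails, Theorem \ref{ends} applies to each end. If there were only one end, the hyperplanes $\{u=\text{const}\}$ would cut off compact pieces of arbitrarily large height, against Lemma \ref{hull}.
\end{proof}

\begin{remark}
The threshold is optimal for every $n\ge3$. The cylinder $\mathbb S^{n-2}\times\R^2$ and the tubes around $\h^2$ grow like $v(R)$. They have a single end, which is not cylindrically bounded.
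\end{remark}

\section{Applications to the asymptotic boundary}\label{s6}

A lower bound on the entropy does not by itself bound the Hausdorff dimension of $\partial_\infty M$. We obtain such a bound by using \eqref{cac} at every place and scale.

\begin{theorem}\label{dimension}
Let $M\subset\h^{n+1}$ be properly embedded, with finite index and constant mean curvature $H>1$. Let $O$ be an open subset of the sphere at infinity that meets $\partial_\infty M$. Then the Hausdorff dimension $\delta$ of $O\cap\partial_\infty M$ satisfies \eqref{both}.
\end{theorem}

\begin{proof}
Fix an admissible $\mu$ and $0<\lambda<\mu$. It is enough to prove that $\delta\ge\lambda$. We use the half-space model $\{(y,z):y\in\R^n,\ z>0\}$, chosen so that some point of $O\cap\partial_\infty M$ lies in $\R^n$. Fix $C_0>e^{2r_H}$, and $j_0$ with $C_02^{-j_0}\le1/4$.

\smallskip
{\it Step 1. If $(y,z)\in M$, then the closed Euclidean half-ball with center $(y,0)$ and radius $C_0z$ contains points of $M$ of every height in $(0,z]$.}

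The half-ball is bounded by a hyperbolic hyperplane, at distance $\log C_0>2r_H$ from $(y,z)$. By Lemma \ref{hull}, the component of $(y,z)$ in the intersection of $M$ with the half-ball is not compact. It is closed and connected, so its height takes all values in $(0,z]$.

\smallskip
Call a pair $(y,r)$ {\em marked} if $(y,r/C_0)\in M$ and $2r$ is smaller than the height of every point of $K$.

\smallskip
{\it Step 2. There is $J$ such that, for every marked pair $(y,r)$, there are marked pairs $(y_1,r'),\dots,(y_N,r')$ with}
$$2^{-J}r\le r'\le\frac r4,\qquad |y_i-y|\le3r,\qquad |y_i-y_l|\ge9r'\ \ (i\neq l),\qquad N\ge\Big(\frac r{r'}\Big)^\lambda .$$

After a hyperbolic isometry we may assume $(y,r)=(0,1)$. The constants below depend neither on the marked pair nor on $J$. For $j\ge j_0$, choose a maximal $9C_02^{-j}$-separated subset of $\{y:|y|\le3,\ (y,2^{-j})\in M\}$, and let $N_j$ be its cardinality. If $N_j\ge2^{j\lambda}$ for some $j\in[j_0,J]$, we are done with $r'=C_02^{-j}$. Suppose instead that $N_j<2^{j\lambda}$ for all these $j$. Put
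$$M_j=M\cap\{|(y,z)|\le2,\ 2^{-j}\le z\le2^{1-j}\}.$$
By Step 1, for $j\ge j_0$ every point of $M_j$ lies within bounded hyperbolic distance of one of the $N_j$ chosen points of height $2^{-j}$. For $j<j_0$ the set $M_j$ has bounded diameter. So Proposition \ref{area} gives
\begin{equation}\label{layers}
|M_j|\le C2^{j\lambda},\qquad 0\le j\le J .
\end{equation}

Let $\tau>0$ be small. By Step 1 there is a point $o=(y_o,\tau)\in M$ with $|y_o|\le1$. For this center,
$$p=\frac{|y-y_o|^2+z^2+\tau^2}{2z\tau}.$$
Thus $p\ge\tau/(2z)$ everywhere, and $p\ge1/(8z\tau)$ where $|(y,z)|\ge3/2$. Let $\eta_1$ decrease linearly in $|(y,z)|$ from $1$ at $3/2$ to $0$ at $2$. Let $\eta_2$ increase linearly in $z$ from $0$ at $2^{-J}$ to $1$ at $2^{1-J}$. Their hyperbolic gradients are at most $4$. The function $\eta=\eta_1\eta_2$ has compact support in $M\setminus K$. It equals $1$ on $B_o(1)$ if $\tau$ is small and $2^{1-J}\le\tau/e$. From \eqref{lower}, \eqref{cac} and \eqref{layers} we obtain
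$$a\le C\tau^\mu\sum_{j\ge0}2^{-j(\mu-\lambda)}+C\tau^{-\mu}2^{-J(\mu-\lambda)},$$
with $C$ independent of $\tau$. This is false if we choose first $\tau$ small and then $J$ large.

\smallskip
{\it Step 3.} To a marked pair $(y,r)$ associate the closed ball of $\R^n$ with center $y$ and radius $4r$. Choose a marked pair $(y_0,r_0)$ whose ball lies in $O$, and apply Step 2 repeatedly. The balls of the successors of a pair lie in the ball of that pair, at mutual distances at least $r'$. The resulting Cantor set $F$ lies in $O\cap\partial_\infty M$.

Give the first ball mass $1$, and divide the mass of each ball equally among its successors. This defines a measure on $F$ without atoms, for which the ball of $(y,r)$ has mass at most $(r/r_0)^\lambda$. Let $S\subset F$ contain more than one point, and let $(y,r)$ be the last pair whose ball contains $S$. Then $S$ meets two successors, so $\operatorname{diam}S\ge2^{-J}r$. Hence $S$ has mass at most $C(\operatorname{diam}S)^\lambda$. By the mass distribution principle, $F$ has Hausdorff dimension at least $\lambda$.
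\end{proof}

\section{Answers to do Carmo's question in hyperbolic space}\label{s7}

\begin{theorem}\label{answer}
Let $M\subset\h^{n+1}$ be properly embedded, with finite index and constant mean curvature $H>1$. If $\partial_\infty M$ has Hausdorff dimension at most $2\sqrt{n+2}-4$, then $M$ is a geodesic sphere.
\end{theorem}

\begin{proof}
By Theorem \ref{dimension}, $\partial_\infty M$ is empty. So $M$ is compact, and Alexandrov's theorem applies.
\end{proof}

Let $\mathcal F_n$ be the class of noncompact, properly embedded hypersurfaces of $\h^{n+1}$ with finite index and constant mean curvature greater than $1$.

\begin{theorem}\label{optimal}
(1) Let $\delta$ be an integer with $\delta_0<\delta<\delta_1$; there is one for every $n\ge16$. The largest mean curvature of a member of $\mathcal F_n$ whose asymptotic boundary has Hausdorff dimension $\delta$ is exactly $H_n(\delta)$. The same holds with the extrinsic entropy in place of the dimension.

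(2) Let $n=4$ or $n\ge6$. The least dimension of a smooth submanifold of $\mathbb S^n$ that is the asymptotic boundary of a member of $\mathcal F_n$ is exactly $\lfloor2\sqrt{n+2}\rfloor-3$.

(3) Fix $H>1$. For large $n$, the infimum of the Hausdorff dimension of $\partial_\infty M$, over the members of $\mathcal F_n$ with mean curvature $H$, lies between $2H\sqrt n-4$ and $2H\sqrt n+2H^2$.
\end{theorem}

\begin{proof}
In each case one inequality follows from Theorems \ref{entropy} and \ref{dimension}. The tubes of Lemma \ref{tubes} give the other.

(1) Take $\mu=\delta$. By \eqref{equiv}, $t<1$ and $m>k$. So the tube with $\tau=t$ is stable and has mean curvature $H_n(\delta)>1$. As for the existence of $\delta$, one has $\delta_1-\delta_0>1$ for $n\ge20$. One can take $\delta=5$ for $n=16,17,18$, and $\delta=6$ for $n=19$.

(2) Take $\mu=\lfloor2\sqrt{n+2}\rfloor-3$, the least integer greater than $\delta_0$. Then $t<1$, and the tube with $\tau=t$ is stable. It has $H>1$ if $m>kt$. For $n=4$, $n=6$ and $n\ge8$ this holds because $m\ge k$. For $n=7$ we have $k=4$, $m=3$ and $kt=8\sqrt3/5<3$.

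(3) Take $k=\lceil2H\sqrt n+2H^2\rceil$, and choose $\tau\in(0,1)$ with $m/\tau+k\tau=nH$. Then, for large $n$,
$$\frac{2\sqrt m}{\tau}\le\frac{2nH}{\sqrt{n-k}}=2H\sqrt n+2H^2+o(1)\le k+1 .$$
So the tube is stable, and its asymptotic boundary has dimension $k-1\le2H\sqrt n+2H^2$.
\end{proof}

\begin{remark}
\nero Theorem \ref{dimension} is local. The asymptotic boundary of a member of $\mathcal F_n$ has no isolated points. No open piece of it is a rectifiable curve if $n\ge5$, or a rectifiable surface if $n\ge7$.

\nero We do not know the exact relation between $H$ and $\delta$ when $\delta$ is not an integer, or when $\delta\ge\delta_1$.
\end{remark}

\section{Appendix}

We prove the inequality used in Proposition \ref{area}. It is the hyperbolic form of an inequality of Niu \cite{Ni}, and it rests on the two-point method of Andrews \cite{An} and Brendle \cite{Bre}.

\begin{lemma}\label{twopoint}
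The function $\kappa=\coth\rho$ is locally semiconvex and satisfies, in the sense of distributions,
\begin{equation}\label{kap}
\Delta\kappa\ge nH(\kappa^2+1)-(|A|^2+n)\kappa .
\end{equation}
\end{lemma}

\begin{proof}
The tangent ball of radius $r$ at $x$ has center $x\cosh r+\nu\sinh r$. It follows that
$$\kappa(x)=\sup_{y\in M\setminus\{x\}}\frac{\langle y,\nu(x)\rangle}{-1-\langle x,y\rangle}.$$
In a chart, write $y=x+u\omega$ with $|\omega|=1$. The numerator and the denominator vanish to second order at $u=0$, the latter nondegenerately. So the quotient extends smoothly to $u=0$, where it is the normal curvature in the direction $\omega$. For $y$ outside a fixed neighborhood, the denominator is comparable to $|\langle x,y\rangle|$, and the derivatives of the quotient in $x$ are bounded uniformly in $y$. Thus $\kappa$ is locally a supremum of functions that are uniformly bounded in $C^2$, and it is semiconvex. The singular part of $\Delta\kappa$ is then nonnegative. It remains to check \eqref{kap} at a point $x$ where $\kappa$ has a second order Taylor expansion.

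Let $e_i$ be principal directions at $x$, with principal curvatures $\lambda_i\le\kappa$. Suppose first that $\kappa(x)=\lambda_i$ for some $i$. Extend $e_i$ by radial parallel transport. Then $\langle Ae_i,e_i\rangle$ touches $\kappa$ from below at $x$, and \eqref{kap} follows from Simons' identity
$$\Delta A=nH(A^2+\mathrm{Id})-(|A|^2+n)A .$$

Otherwise the supremum is attained at some $y\ne x$, since the quotient has upper limit at most $1$ as $y$ tends to infinity. The function
$$\Phi(x',y')=\langle y',\nu(x')\rangle+\kappa(x')\big(1+\langle x',y'\rangle\big)$$
is nonpositive and vanishes at $(x,y)$. Put $w=-1-\langle x,y\rangle>0$, so that $\langle y,\nu(x)\rangle=\kappa w$. The inscribed ball is tangent to $M$ at both points, and both normals point into it. Hence $\kappa x+\nu(x)=\kappa y+\nu(y)$, where $\kappa=\kappa(x)$. The reflection that exchanges $x$ and $y$ sends $(e_i)$ to the orthonormal basis $\bar e_i=e_i-w^{-1}\langle y,e_i\rangle(y-x)$ of $T_yM$.

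The first order condition in $x'$ is $w\,\partial_i\kappa=(\kappa-\lambda_i)\langle y,e_i\rangle$. In particular $\partial_i\kappa\,\langle y,e_i\rangle\ge0$. In the normal coordinates given by $(e_i)$ and $(\bar e_i)$, this condition and \eqref{laplace} yield
\begin{align*}
\sum_i\Phi_{x_ix_i}&=-w\Delta\kappa+2\sum_i\partial_i\kappa\,\langle y,e_i\rangle-n(\kappa-H)(1+w)+(nH\kappa-|A|^2)\kappa w,\\
\sum_i\Phi_{y_iy_i}&=-n(\kappa-H),\qquad\qquad \Phi_{x_iy_i}=\kappa-\lambda_i .
\end{align*}
At a maximum, $\sum_i(\Phi_{x_ix_i}+2\Phi_{x_iy_i}+\Phi_{y_iy_i})\le0$. Dropping the nonnegative gradient term and dividing by $w$, we obtain \eqref{kap}.
\end{proof}

\end{document}
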